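\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,braket,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fd}{\mathbb{F}_d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{A Short Proof of the Capacity of Vector Linear Computation over a
Noiseless Quantum Multiple Access Channel with Three Entangled Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the LC-QMAC problem, entangled transmitters send qudits over noiseless
links so that a receiver can compute a linear function of their classical
data. Yao and Jafar found the optimal cost region for three transmitters.
Their proof uses a decomposition theorem for three subspaces, twenty protocols,
and a long case analysis that eliminates twenty auxiliary variables. We give a
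short, self-contained proof of the full theorem, for every finite field. The
key is that nine of the ten inequalities of the region express a single
condition: each transmitter can split her surplus qudits into a part that she
keeps and a part that she lends to both of the others at once. Two conditional
entropies extract such a split from any coding scheme. In the other direction,
a split is given by a formula and directly prescribes a coding scheme.
\end{abstract}

\section{Introduction}
Entanglement among transmitters can reduce the communication needed for a
computation even when the receiver shares none of it. For linear computation
over a noiseless quantum multiple access channel (LC-QMAC), Yao and Jafar
\cite[Theorem 3]{YJ} determined this benefit exactly for $K=3$ transmitters:
the optimal download costs form a polyhedron described by ten inequalities.
This paper gives a simpler proof of their theorem.

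\subsection{Background: Linear Computation over a QMAC}
Coding schemes for the LC-QMAC descend from superdense coding \cite{BW} and the
two-sum protocol of Song and Hayashi \cite{SH}, which the $N$-sum box of Allaix
et al.\ \cite{Box} generalizes. Scalar sums were settled in \cite{Sum}. For
general functions and any $K$, Hu et al.\ \cite{Hu} give a scheme in which each
transmitter pays a minimum cost and the remaining qudits may come from anyone.
Meng and Ramamoorthy \cite{MR} improve on that scheme. Both works express their
general cost through an optimization over precoding matrices.

The only proof of the three-transmitter theorem that we know is the original
one. Most of it concerns achievability. It brings the function to a standard
form using the three-subspace decomposition of \cite{LCBC}, and time-shares
twenty protocols. It then verifies, in eighteen cases and subcases, that these
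protocols cover the polyhedron.

\subsection{Motivating Example}\label{sec:example}
Let Alice$_k$ hold $(A_k,B_k)$ for $k=1,2,3$, and let Bob want
$(A_1+A_2+A_3,\,B_1,\,B_2,\,B_3)$. Superdense coding at best doubles a rate, so
each Alice must send at least one qudit. Holevo's bound requires four qudits in
total. Suppose that the fourth qudit comes from Alice$_3$.

Three qudits in a GHZ state can deliver a sum $x_1+x_2+x_3$ together with two
differences $y_1-y_3$ and $y_2-y_3$ (Lemma~\ref{lem:box}). Take $x_k=A_k$ and
$(y_1,y_2,y_3)=(B_1,B_2,0)$, and let Alice$_3$ send $B_3$ in a qudit of its
own. This achieves the cost $(1,1,2)$. Alice$_3$ has \emph{kept} half of her
surplus qudit for $B_3$. She has \emph{lent} the other half, by setting
$y_3=0$, and this one loan serves both $B_1$ and $B_2$.

\subsection{Overview of Contribution}
We show that keeping and lending account for the whole region, apart from
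Holevo's bound. The proof has three parts.
\begin{enumerate}
\item The nine other inequalities are equivalent to the existence of a split
into kept and lent surplus (Lemma~\ref{lem:split}).
\item Every coding scheme defines a split (Section~\ref{sec:converse}).
\item Every split that comes with Holevo's bound yields a coding scheme
(Section~\ref{sec:achi}).
\end{enumerate}
The split, and the single allocation rule that it gives, replace the linear
program and the case analysis of \cite{YJ}. A rank--nullity count replaces the
decomposition theorem. The only results used without proof are the textbook
entropy inequalities in Section~\ref{sec:facts}.

Several ingredients are due to others, and are proved again here. The entropy
estimates in the converse are a rearrangement of those in \cite{YJ}. The four
types of demands, and the elementary protocols that deliver them, also appear
in \cite{YJ}. Computing a three-way sum from two-way sums goes back to
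\cite{Sum}. The spaces $\cL_k$ in Lemma~\ref{lem:form} are analogues of the
co-local subgroups used by Bravyi, Fattal and Gottesman \cite{BFG} for
stabilizer states.

\medskip
\noindent{\it Notation:} The indices $i,j,k$ always satisfy
$\{i,j,k\}=\{1,2,3\}$. We write $x^+=\max\{x,0\}$. A qudit is a
$d$-dimensional quantum system.

\section{Problem Formulation}
We use the model of \cite{YJ} with $K=3$. Alice$_k$ has data
$W_k\in\Fd^{m_k}$, and Bob wants
\[
F={\bm V}_1W_1+{\bm V}_2W_2+{\bm V}_3W_3,\qquad {\bm V}_k\in\Fd^{m\times m_k}.
\]
A \emph{coding scheme} handles a batch of $L$ instances. The Alices share a
tripartite state that does not depend on the data. Alice$_k$ applies to her
share a quantum channel that depends on her $L$ data vectors, and sends Bob its
output $Q_k$, of fixed dimension $\delta_k$. Bob measures $Q=Q_1Q_2Q_3$. For
every realization of the data he must obtain all $L$ values of $F$ with
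probability one.

The \emph{cost tuple} ${\bm\Delta}=(\Delta_1,\Delta_2,\Delta_3)$ of the scheme
is given by $\Delta_k=(\log_d\delta_k)/L$. The \emph{optimal cost region}
$\mathfrak D^*$ is the closure of the set of cost tuples of all coding schemes.

\section{Preliminaries}
\subsection{The GHZ box}
We need one quantum protocol, a special case of the $N$-sum box \cite{Box}, for
$N\le3$.

\begin{lemma}[GHZ box]\label{lem:box}
Suppose $N$ entangled transmitters have inputs $(x_\ell,y_\ell)\in\Fd^2$,
$1\le\ell\le N$. With one qudit from each, Bob can obtain $x_1+\cdots+x_N$ and
all the differences $y_\ell-y_{\ell'}$.
\end{lemma}
\begin{proof}
Fix a nontrivial additive character $\chi$ of $\Fd$. By orthogonality of
characters, the states
\[
\ket{x;z_2,\dots,z_N}=d^{-1/2}\sum_{v\in\Fd}\chi(xv)\ket{v,v+z_2,\dots,v+z_N}
\]
form an orthonormal basis. The transmitters share $\ket{0;0,\dots,0}$, and
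transmitter $\ell$ applies $\ket v\mapsto\chi(x_\ell v)\ket{v+y_\ell}$. Up to a
phase, the result is $\ket{\sum_\ell x_\ell;\,y_2-y_1,\dots,y_N-y_1}$. Bob
measures in this basis.
\end{proof}

\subsection{Entropy inequalities}\label{sec:facts}
Let $A,B,C$ be quantum systems and $X,Z$ classical ones. The following facts
are standard \cite{Wilde}.
\begin{description}
\item[Fact 1 (strong subadditivity):]
$H(A\mid BC)\le H(A\mid B)\le H(A)\le\log\dim A$.
\item[Fact 2 (Araki--Lieb):] $-H(A\mid BX)\le H(A\mid X)$.
\item[Fact 3 (Holevo):] If $Y$ is the outcome of a measurement on $A$, then\\
$I(X;Y\mid Z)\le I(X;A\mid Z)\le H(A)$.
\end{description}

\section{Results}
Table~\ref{tab:not} collects the quantities that describe the region.
\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Symbol}&\textbf{Definition}&\textbf{Sum over $k$}\\
\midrule
$r$&$\rk[{\bm V}_1,{\bm V}_2,{\bm V}_3]$&\\
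$r_k$&$\rk{\bm V}_k$&$R$\\
$s_k$&$r-\rk[{\bm V}_i,{\bm V}_j]$&$S$\\
$\Delta_k$&cost of Alice$_k$&$\Delta_\Sigma$\\
$e_k$&$2\Delta_k-r_k$, the \emph{surplus} of Alice$_k$&$E$\\
\bottomrule
\end{tabular}
\caption{Notation.}\label{tab:not}
\end{table}

\subsection{Capacity for $K=3$}
\begin{theorem}[Yao and Jafar \cite{YJ}]\label{thm:main}
For every finite field $\Fd$ and all ${\bm V}_1,{\bm V}_2,{\bm V}_3$, the
region $\mathfrak D^*$ consists of the tuples ${\bm\Delta}\in\mathbb R^3$ that
satisfy
\begin{equation}\label{eq:holevo}
\Delta_\Sigma\ge r
\end{equation}
and, for each $k$,
\begin{equation}\label{eq:nine}
2\Delta_k\ge r_k,\qquad
2\Delta_\Sigma\ge R+s_k,\qquad
2\Delta_\Sigma+2\Delta_k\ge R+r_k+s_i+s_j.
\end{equation}
\end{theorem}
\noindent The converse is proved in Section~\ref{sec:converse} and
achievability in Section~\ref{sec:achi}. Both rely on the following
reformulation of \eqref{eq:nine}.

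\subsection{Splitting the surplus}
A \emph{split} for ${\bm\Delta}$ is a choice of numbers $\alpha_k\ge0$ (lent)
and $\beta_k\ge0$ (kept) such that, for each $k$,
\begin{equation}\label{eq:split}
\alpha_k+\beta_k\le e_k,\qquad s_k\le\beta_k+\alpha_i+\alpha_j .
\end{equation}
In the example of Section~\ref{sec:example}, each $s_k$ is $1$, the surpluses
are $(0,0,2)$, and $\alpha_3=\beta_3=1$.

\begin{lemma}[Split]\label{lem:split}
A tuple satisfies \eqref{eq:nine} if and only if it has a split. If it does and
the $e_k$ are integers, then it has a split in integers.
\end{lemma}
\begin{proof}
In terms of surpluses, \eqref{eq:nine} reads
\begin{equation}\label{eq:surplus}
e_k\ge0,\qquad s_k\le E,\qquad s_i+s_j\le E+e_k .
\end{equation}
Given a split, the first two inequalities are immediate, and
\[
s_i+s_j\le(\alpha_i+\beta_i)+(\alpha_j+\beta_j)+2\alpha_k\le E+e_k .
\]
Conversely, put $u_k=s_k-e_i-e_j$. Then \eqref{eq:surplus} says that $e_k\ge0$,
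$u_k\le e_k$ and $u_i+u_j\le0$. Take
\[
\beta_k=u_k^+,\qquad \alpha_k=e_k-\beta_k\ge0 .
\]
The second condition in \eqref{eq:split} becomes $u_k+u_i^++u_j^+\le u_k^+$. At
most one of $u_i,u_j$ is positive, so the left side equals $u_k$, $u_k+u_i$ or
$u_k+u_j$. Each of these is at most $u_k^+$.
\end{proof}

\section{Proof of Theorem 1: Converse}\label{sec:converse}
Fix a coding scheme with batch size $L$, and draw the data independently and
uniformly. In this section $W_k$ and $F$ denote whole batches, and
$W=W_1W_2W_3$. Entropies refer to the state after encoding. Logarithms are to
base $d^L$, so that $\log\delta_k=\Delta_k$. By linearity,
\[
I(W;F)=r,\qquad I(W_k;F\mid W_iW_j)=r_k,\qquad I(W_k;F)=s_k .
\]
Bob obtains $F$ by measuring $Q$, so Facts 3 and 1 give
$r\le H(Q)\le\Delta_\Sigma$. This is \eqref{eq:holevo}.

We claim that
\[
\alpha_k=\Delta_k-H(Q_k\mid Q_iQ_jW_iW_j),\qquad
\beta_k=\Delta_k-H(Q_k\mid W_k)
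\]
form a split. They are nonnegative by Fact 1. Since the encoder of Alice$_k$
preserves trace, the state of $Q_iQ_j$ given $W$ does not depend on $W_k$.
Hence $I(W_k;Q_iQ_j\mid W_iW_j)=0$. By Fact 3 and the chain rule, followed by
Facts 2 and 1,
\begin{align*}
r_k\le I(W_k;Q\mid W_iW_j)
&=H(Q_k\mid Q_iQ_jW_iW_j)-H(Q_k\mid Q_iQ_jW)\\
&\le H(Q_k\mid Q_iQ_jW_iW_j)+H(Q_k\mid W_k)\\
&=2\Delta_k-\alpha_k-\beta_k .
\end{align*}
This is the first condition in \eqref{eq:split}. For the second, Fact 3, the
chain rule and Fact 1 give
\begin{align*}
s_k\le I(W_k;Q)
&=H(Q)-H(Q_k\mid W_k)-H(Q_i\mid Q_kW_k)-H(Q_j\mid Q_iQ_kW_k)\\
&\le\Delta_\Sigma-(\Delta_k-\beta_k)-(\Delta_i-\alpha_i)-(\Delta_j-\alpha_j)\\
&=\beta_k+\alpha_i+\alpha_j .
\end{align*}
Lemma~\ref{lem:split} now yields \eqref{eq:nine}. The inequalities
\eqref{eq:holevo} and \eqref{eq:nine} define a closed set, so they hold on all
of $\mathfrak D^*$.\qed

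\section{Proof of Theorem 1: Achievability}\label{sec:achi}
\subsection{Standard form of the linear function}
Let $a_k$ stand for any linear form in $W_k$ alone, possibly zero. A
\emph{demand} is an expression of one of the following four types.
\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Type}&\textbf{Expression}&\textbf{Participants}\\
\midrule
single&$a_k$&Alice$_k$\\
pair&$a_i+a_j$&Alice$_i$, Alice$_j$\\
triple&$a_1+a_2+a_3$&all three\\
cycle&$(a_2-a_3,\ a_3-a_1,\ a_1-a_2)$&all three\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Standard form]\label{lem:form}
The value of $F$ is determined by a list of demands that consists of $s_k$
singles of each Alice$_k$, some pairs, $t$ cycles and $n$ triples, where
$S+t-n=2r-R$ and each Alice$_k$ participates in exactly $r_k$ demands.
\end{lemma}
\begin{proof}
Let $\cL$ be the space of linear forms in $(W_1,W_2,W_3)$ spanned by the
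entries of $F$. Let $\cL_k\subseteq\cL$ consist of the forms that do not
involve $W_k$. By rank--nullity,
\[
\dim\cL=r,\qquad\dim\cL_k=r-r_k,\qquad\dim(\cL_i\cap\cL_j)=s_k .
\]
Define
\[
\cC=\{(f_1,f_2,f_3)\in\cL_1\times\cL_2\times\cL_3: f_1+f_2+f_3=0\},
\qquad c=\dim\cC .
\]
Every element of $\cC$ is a cycle, because $W_k$ occurs only in $f_i$ and
$f_j$, with opposite coefficients. Let $\pi_k:\cC\to\cL_k$ pick out $f_k$. Its
kernel is given by $f_i=-f_j\in\cL_i\cap\cL_j$. So the kernel has dimension
$s_k$, and each of its elements amounts to a single of Alice$_k$. The three
kernels are linearly independent, as they involve different data. We build the
list in three steps.
\begin{enumerate}
\item Take bases of the three kernels, which give the singles, and extend them
to a basis of $\cC$ with $t=c-S$ cycles. These demands determine every form in
$\pi_k(\cC)$, a subspace of $\cL_k$ of dimension $c-s_k$.
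\item For each $k$, add $p_k=(r-r_k)-(c-s_k)$ forms that, with $\pi_k(\cC)$,
span $\cL_k$. These are pairs of Alice$_i$ and Alice$_j$. The list now
determines $\cL_1+\cL_2+\cL_3$, which has dimension $3r-R-c$ by rank--nullity.
\item Add $n=c-(2r-R)$ forms that, with this sum, span $\cL$. Regard them as
triples.
\end{enumerate}
Then $S+t-n=2r-R$. The number of demands in which Alice$_k$ participates is
\[
s_k+t+n+(p_i+p_j)=s_k+(c-S)+(c-2r+R)+(2r-r_i-r_j-2c+s_i+s_j)=r_k .\qedhere
\]
\end{proof}

\subsection{Building block protocols}
Use batch size $L=4$. A \emph{token} is the right to send two qudits in the
batch, that is, half a qudit per instance. To \emph{deliver} a demand is to
give Bob its value in all four instances.

\begin{lemma}[Prices]\label{lem:price}
A demand can be delivered for one token from each participant and, if it is a
single or a cycle, one extra token. The extra token may come from any Alice we
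choose. A cycle delivered together with a triple needs no extra token.
\end{lemma}
\begin{proof}
\emph{Pair.} A box with $N=2$ computes any two sums between two Alices, once
one of them negates her input $y$. Two boxes cover the batch, for one token
from each participant.

\emph{Single.} If its owner pays the extra token, she sends the four values in
four qudits ($N=1$). If another Alice pays, treat the single as a pair to which
that Alice contributes $0$.

\emph{Cycle.} If Alice$_k$ pays the extra token, deliver the pairs $a_i-a_k$
and $a_j-a_k$. They determine the cycle.

\emph{Triple.} Two instances $a_1+a_2+a_3$ and $a_1'+a_2'+a_3'$ are obtained by
adding the first of the three sums
\[
a_1+a_2',\qquad (a_2-a_2')+a_3,\qquad (a_1'-a_1)+a_3'
\]
to the second and to the third. Four instances therefore need two sums between
every two Alices. This takes three boxes with $N=2$, and each Alice sends two
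qudits, which is one token.

\emph{Triple and cycle together.} Use one box with $N=3$ per instance, with the
triple in the inputs $x$ and the cycle in the inputs $y$. Each Alice spends two
tokens, one for each demand.
\end{proof}

\subsection{From a split to a coding scheme}
Let ${\bm\Delta}$ satisfy \eqref{eq:holevo} and \eqref{eq:nine}, and suppose
first that each $2\Delta_k$ is an integer. Give Alice$_k$ a budget of
$2\Delta_k=r_k+e_k$ tokens. She sets aside $r_k$ of them, one for each demand
of Lemma~\ref{lem:form} in which she participates. Her other $e_k$ tokens are
\emph{spare}. Take an integer split from Lemma~\ref{lem:split}, and mark
$\alpha_k$ of her spare tokens as lent and $\beta_k$ others as kept.

Each Alice$_k$ places her $s_k$ singles on distinct tokens, chosen among those
she has kept and those the other two have lent. She can do so because
$s_k\le\beta_k+\alpha_i+\alpha_j$.

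A token now holds at most two singles. If it holds two, then it was lent by
some Alice$_k$, and the singles are $a_i$ and $a_j$. Replace them by the cycle
formed from $a_i$, $a_j$ and $a_k=0$, which determines both. Spend this token
on the participation of Alice$_k$ in the new cycle. Alice$_i$ and Alice$_j$
participate in as many demands as before.

Let $g$ be the number of these replacements. All participations are paid for,
and $E-g$ spare tokens remain. The list has $n$ triples, $t+g$ cycles and
$S-2g$ singles. Each of these singles sits alone on a remaining spare token, so
\begin{equation}\label{eq:left}
S-2g\le E-g .
\end{equation}
Match as many cycles with triples as possible. By Lemmas~\ref{lem:price}
and~\ref{lem:form}, the number of extra tokens needed is
\[
(S-2g)+(t+g-n)^+=\max\{S-2g,\ 2r-R-g\}\le E-g .
\]
The last step uses \eqref{eq:left} and \eqref{eq:holevo}, which says that
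$2r-R\le E$. Extra tokens may come from anyone, so the remaining spare tokens
suffice. Bob thus obtains all four values of $F$ with certainty. Sending unused
qudits in a fixed state makes the cost exactly ${\bm\Delta}$.

Next let ${\bm\Delta}$ be any rational solution of \eqref{eq:holevo} and
\eqref{eq:nine}. Choose a positive integer $M$ such that each $2M\Delta_k$ is
an integer. A block of $M$ instances is one instance of the problem with
matrices $I_M\otimes{\bm V}_k$, in which all ranks are multiplied by $M$. The
construction above, applied to that problem and the tuple $M{\bm\Delta}$,
achieves ${\bm\Delta}$ with batch size $4M$. Finally, increasing a coordinate
preserves \eqref{eq:holevo} and \eqref{eq:nine}. Every real solution is
therefore a limit of rational solutions, and lies in $\mathfrak D^*$.\qed

\section{Conclusion}
For three transmitters, the optimal cost region is described by Holevo's bound
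and a split of each transmitter's surplus. The same variables serve both
directions of the proof: they are entropy deficits in the converse and token
counts in the coding scheme. The construction also shows that every
half-integral point of the region is achieved exactly with batch size four,
over any finite field. Lemma~\ref{lem:form} is specific to three transmitters,
and we do not know whether a similar description holds for $K\ge4$.

\end{document}
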